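# Nevanlinna contours of positive area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belov, Borichev and Fedorovskiy proved that the accessible boundary of a Nevanlinna domain can have any Hausdorff dimension in $[1,2]$. We construct Jordan Nevanlinna domains in which every boundary arc has positive area, and we characterize the model spaces containing the Riemann map of such a domain. Every totally disconnected compact set lies on a Nevanlinna contour, and every uniformly disconnected compact set lies on a Nevanlinna quasicircle. The Paley–Wiener space contains a univalent function whose image has boundary of positive area.

## 1. Introduction

A bounded simply connected domain $G$ is a *Nevanlinna domain* if there are $u,v\in H^\infty(G)$, $v\not\equiv0$, such that $\bar z=u/v$ almost everywhere on $\partial G$ in the sense of conformal mapping. Equivalently, a conformal map $f:\mathbb D\to G$ has a pseudocontinuation of bounded type [3, Proposition 3.1]. Equivalently again, $f$ lies in a model space $K_\Theta=H^2\ominus\Theta H^2$ with $\Theta$ inner [5]. We write $\partial_aG$ for the set of accessible boundary points.

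### Previous results

Mazalov constructed Jordan Nevanlinna domains with non-rectifiable boundary [11] and with boundary of dimension $\log_23$ [12]. The strongest results known to me are those of Belov, Borichev and Fedorovskiy [1].

* For each $\beta\in[1,2]$ there is a Nevanlinna domain with $\dim_H\partial_aG=\beta$. Its Riemann map lies in $K_B$ for a specially constructed Blaschke product $B$. This is the main theorem of [1].
* There is a non-Jordan "hedgehog" Nevanlinna domain for which $\partial G$ has positive area and $\partial_aG$ has Minkowski dimension $2$.
* For each $\beta\in[1,2]$, the Paley–Wiener space $PW^\infty_{[0,1]}$ contains a univalent function whose image satisfies $\dim_H\partial G=\beta$.

To my knowledge, no Nevanlinna domain with accessible boundary of positive area was known.

### New results

A nonempty closed set $C\subset\mathbb T$ is a *Carleson set* if $\log\operatorname{dist}(\cdot,C)\in L^1(\mathbb T)$. Factor $\Theta=BS_\mu$ into its Blaschke and singular parts. Write $\mu=\mu_0+\mu_1$, where $\mu_0$ is carried by countably many Carleson sets and $\mu_1$ vanishes on every Carleson set. By [2], $K_{S_\mu}$ contains a bounded univalent function if and only if $\mu_0\ne0$. Put
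$$\Sigma(\Theta)=\{\text{cluster points of the zeros of }B\}\cup\operatorname{supp}\mu_0 .$$
A *Jordan map* is a continuous injection $\overline{\mathbb D}\to\mathbb C$ that is holomorphic in $\mathbb D$. Every boundary point of its image is accessible.

**Theorem 1.** *For an inner function $\Theta$ the following are equivalent.*

(a) *$\Sigma(\Theta)=\mathbb T$.*

(b) *$K_\Theta$ contains a Jordan map $f$ such that every subarc of $f(\mathbb T)$ has positive area.*

(c) *For every totally disconnected compact set $E\subset\mathbb C$ there is an $f$ as in (b) with $E\subset f(\mathbb T)$.*

**Theorem 2.** *Suppose that $\Sigma(\Theta)$ contains an arc, or that $\mu_0$ is not purely atomic. Then for every nonempty totally disconnected compact set $E$ there is a Jordan map $f\in K_\Theta$ such that $E\subset f(\mathbb T)$ and $f$ is $C^\infty$ on $\overline{\mathbb D}\setminus f^{-1}(E)$.*

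Here $f(\mathbb T)\setminus E$ has $\sigma$-finite length. Hence $f(\mathbb T)$ and $E$ have the same Hausdorff measure for every gauge $\varphi(t)=o(t)$. In particular, we can have $0<\mathcal H^\beta(f(\mathbb T))<\infty$ for any $\beta\in(1,2]$.

Thus the main theorem of [1] holds with Jordan domains, in every model space covered by Theorem 2. One such space is $K_B$ for the interpolating zeros $(1-2^{-n})e^{in}$. For non-atomic $\mu$ we obtain a dichotomy: either $K_{S_\mu}$ contains no bounded univalent function, or it contains a Jordan map with boundary of positive area. Irregular examples for singular inner functions were asked for at the end of [2].

**Theorem 3.** *Let $\mu_0\neq0$, and let $E$ be a nowhere dense compact set with connected complement. Then $K_\Theta$ contains a bounded univalent $f$ with $E\subset\partial f(\mathbb D)$. In particular, $\partial f(\mathbb D)$ can have positive area.*

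Taking $\mu$ to be a unit point mass gives positive area in $PW^\infty_{[0,1]}$. In that case $f$ is analytic at all but one point of $\mathbb T$, so the boundary cannot be replaced by the accessible boundary in Theorem 3.

The last result corrects an arbitrary conformal map. A set is *uniformly disconnected* if, for some $\eta>0$, no two distinct points $x,y$ of it are joined by a finite sequence in the set with all steps at most $\eta|x-y|$.

**Theorem 4.** (a) *Let $f$ be bounded and univalent in $\mathbb D$, let $C$ be a Carleson set, and let $0<\varepsilon<1$. There is a Jordan map $\tau$ with $|\tau'-1|<\varepsilon$ and*
$$C\subset\tau(\overline{\mathbb D})\subset\mathbb D\cup C$$
*such that $f(\tau(\mathbb D))$ is a Nevanlinna domain.*

(b) *Every nonempty uniformly disconnected compact set $E$ lies on a quasicircle that bounds a Nevanlinna domain and is analytic off $E$.*

Four-corner Cantor sets therefore give Nevanlinna quasicircles of every dimension in $[1,2)$. This range is optimal, since quasicircles have dimension less than $2$ [6].

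### Sources of ideas

Adding partial fractions with poles very close to $\mathbb T$ is the method of [11, 12, 1]. We replace the many-pole "needles" of those papers by round discs, each created by one pole. This is what allows $\Theta$ to be prescribed. Tangent discs are a familiar device for quadrature domains; see [8].

The smoothing operator in Lemma 1 goes back to H. S. Shapiro (see [4, 9]), and a related correction of a Cauchy kernel appears in [2, §4]. The topological scheme in Section 4 follows the classical Denjoy–Riesz theorem. Section 5 uses the standard method of solving a $\bar\partial$-equation with a holomorphic weight.

## 2. Free points

Let $A^\infty$ be the Fréchet space of holomorphic functions in $\mathbb D$ all of whose derivatives extend continuously to $\overline{\mathbb D}$.

Call $\zeta\in\mathbb T$ *free* if for every $q$ with $\operatorname{Re}q=1$ there are $\delta_n\to0^+$, $q_n\to q$ with $\operatorname{Re}q_n=1$, and $e_n\to0$ in $A^\infty$, such that
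$$\frac1{p_n-z}+e_n\in K_\Theta,\qquad p_n=\zeta(1+\delta_nq_n).\tag{1}$$

**Lemma 1.** (a) *$\mu_0$-almost every point is free.*

(b) *Free points are dense in every open arc contained in $\Sigma(\Theta)$.*

*Proof.* (a) Let $C$ be a Carleson set, $\nu=\mu|_C$ and $S=S_\nu$, so that $K_S\subset K_\Theta$. It suffices to show that $\nu$-almost every point is free.

By [13], there is an outer function $\phi\in A^\infty$ vanishing on $C$ with all its derivatives. On $\mathbb T\setminus C$ we have $|S^{(j)}|=O(\operatorname{dist}(\cdot,C)^{-2j})$. Hence $\bar\phi S\in C^\infty(\mathbb T)$.

Let $k_a=(1-\bar az)^{-1}$, and let $P_+$ be the Riesz projection. The operator $h\mapsto P_+(\bar\phi h)$ preserves $K_S$ and sends $k_a$ to $\overline{\phi(a)}k_a$. Applying it to $(1-\overline{S(a)}S)k_a\in K_S$ gives
$$k_a-\overline{S(a)/\phi(a)}\;P_+(\bar\phi Sk_a)\in K_S .$$
Each $A^\infty$ seminorm of $P_+(\bar\phi Sk_a)$ grows at most like a power of $(1-|a|)^{-1}$. Also $\bar ak_a=1/(p-z)$ for $p=1/\bar a$. So $\zeta$ is free provided that, for every $N$,
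$$S(a)/\phi(a)=O(|a-\zeta|^N)\quad\text{as }a\to\zeta\text{ nontangentially}.\tag{2}$$

Put $\psi=\bigl|\log|\phi|\bigr|+\log(4/\operatorname{dist}(\cdot,C))\in L^1(\mathbb T)$. Since $\nu$ is singular, the differentiation theorem for measures shows that, for $\nu$-almost every $\zeta\in C$, we have $\int_I\psi=o(\nu(I))$ as arcs $I$ centred at $\zeta$ shrink. Fix such a $\zeta$, and let $P[\cdot]$ denote the Poisson integral.

On a small arc centred at $\zeta$, the Poisson kernel of $r\zeta$ is a positive superposition of indicators of centred subarcs. Off that arc it tends to zero uniformly. Hence, for every $\epsilon>0$,
$$P[\psi](r\zeta)\le\epsilon P[\nu](r\zeta)+o(1)\qquad(r\to1).$$
Since $P[\psi]\ge\log2$, the ratio $P[\nu]/P[\psi]$ tends to infinity radially at $\zeta$. By Harnack's inequality it does so nontangentially. Now (2) follows from
$$P[\nu](a)=-\log|S(a)|,\qquad P[\psi](a)\ge\bigl|\log|\phi(a)|\bigr|+\log\frac4{|a-\zeta|}.$$

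(b) Let $I\subset\Sigma(\Theta)$ be any open arc. We show that it contains a free point. If $\mu_0(I)>0$, use (a). Otherwise the zeros of $B$ accumulate at every point of $I$.

For an open interval $R\subset\mathbb R$ with rational endpoints and $m\in\mathbb N$, let $U_{R,m}$ be the set of $\zeta\in I$ such that some zero $a$ of $B$ satisfies
$$1/\bar a=\zeta\bigl(1+\delta(1+it)\bigr),\qquad0<\delta<1/m,\quad t\in R.$$
This set is open. To see that it is dense in $I$, fix $t\in R$. For each zero $a\neq0$ the equation has a solution $(\zeta,\delta)\in\mathbb T\times(0,\infty)$, and $\delta+|\zeta-a|\to0$ as $|a|\to1$.

By Baire's theorem the sets $U_{R,m}$ have a common point. It is free, with $e_n=0$. ∎

## 3. Attaching discs

For $g\in A^\infty$ let
$$[g](z,w)=\int_0^1g'(w+t(z-w))\,dt$$
be the divided difference. Let $\mathcal E$ be the set of $g\in K_\Theta\cap A^\infty$ for which $[g]$ has no zero on $\overline{\mathbb D}\times\overline{\mathbb D}$. For $g\in\mathcal E$, the set $X_g=g(\overline{\mathbb D})$ is a closed Jordan domain with smooth boundary. Its outer normal and curvature at $g(\zeta)$ are
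$$\mathbf n_g(\zeta)=\frac{\zeta g'(\zeta)}{|g'(\zeta)|},\qquad\kappa_g(\zeta)=\frac{1+\operatorname{Re}(\zeta g''(\zeta)/g'(\zeta))}{|g'(\zeta)|}.$$

For large $n$, the function $k$ in (1) satisfies $|k|\ge1/4$ and $|[k]|\ge1/10$. Multiplying it by a large constant gives a starting map:

**(S)** *If a free point exists, then for every bounded set there is $g\in\mathcal E$ with $X_g$ disjoint from that set.*

Write $\operatorname{Gr}g\subset\overline{\mathbb D}\times\mathbb C$ for the graph of $g$. Neighbourhoods of graphs are taken in $\overline{\mathbb D}\times\mathbb C$. Put $\|h\|_{N,Q}=\max_{j\le N}\sup_Q|h^{(j)}|$.

Let $Y\ni g(\zeta)$ be compact. A sequence $h_n\in\mathcal E$ *grows $Y$ from $g$ at $\zeta$* if:

* $\|h_n-g\|_{N,Q}\to0$ for every $N$ and every compact $Q\subset\overline{\mathbb D}\setminus\{\zeta\}$;
* every neighbourhood of $\operatorname{Gr}g\cup(\{\zeta\}\times Y)$ contains $\operatorname{Gr}h_n$ for all large $n$.

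A closed disc $\Delta$ of radius $r$ is *attachable* to $g$ at $\zeta$ if its centre is $g(\zeta)+r\mathbf n_g(\zeta)$, if $\Delta\cap X_g=\{g(\zeta)\}$, and if $\kappa_g(\zeta)+1/r>0$.

**Lemma 2.** *Let $\Delta$ be attachable to $g\in\mathcal E$ at a free point $\zeta$, and let $x\in\partial\Delta\setminus\{g(\zeta)\}$. There is a sequence $h_n\in\mathcal E$ growing $\Delta$ from $g$ at $\zeta$ such that:*

(i) *$h_n(\zeta)\to x$, and $\mathbf n_{h_n}(\zeta)$ tends to the outer normal of $\Delta$ at $x$;*

(ii) *for some $\rho>0$ and all large $n$, the set $X_{h_n}\cap\{|w-x|<\rho\}$ lies in the closed inner half-plane bounded by the tangent line at $h_n(\zeta)$.*

*Proof.* We only add elements of $K_\Theta$ to $g$, so we may choose coordinates in which $\zeta=1$, $g(1)=0$ and $g'(1)=1$. Then $\Delta=\{|w-r|\le r\}$, and $q=2r/x$ has real part $1$. Using (1), set
$$h_n(z)=G_n(z)+\frac{2r\delta_n}{p_n-z},\qquad G_n=g+2r\delta_ne_n .$$
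We write $\delta=\delta_n$ and $p=p_n$. Since $\operatorname{Re}(p-z)\ge\delta$ on $\overline{\mathbb D}$, the fraction takes values in $\Delta$. It tends to zero with all derivatives away from $1$. This gives both convergence requirements in the definition of growth.

Moreover $h_n(1)\to2r/q=x$ and $\delta h_n'(1)\to2r/q^2$. The latter has direction $\bar q/q=(x-r)/r$, which gives (i).

*Univalence.* We show that $h_n\in\mathcal E$ for large $n$. Otherwise, along a subsequence, there are convergent sequences $z=z_n$ and $w=w_n$ in $\overline{\mathbb D}$ with $[h_n](z,w)=0$. With $u=p-z$ and $v=p-w$, this reads
$$[G_n](z,w)\,uv=-2r\delta.\tag{3}$$
Since $|[G_n]|$ is bounded below, $uv\to0$. So we may assume $w\to1$.

If $z\to z_0\ne1$, then (3) gives $2r\delta/v\to g(z_0)$. Hence $g(z_0)\in\Delta$, contrary to $\Delta\cap X_g=\{0\}$.

So $z,w\to1$. Put $L=|u|+|v|\to0$. By (3), $uv=-(2r+o(1))\delta$, and hence $\delta=O(L^2)$. Both $u$ and $v$ have positive real part, and the direction of $uv$ tends to $-1$. After passing to a subsequence,
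$$\arg u=\pm(\tfrac\pi2-\alpha),\qquad\arg v=\pm(\tfrac\pi2-\beta),\qquad\alpha,\beta\to0^+,$$
with one fixed sign. Then $u+v=\pm iL+o(L)$, and Taylor's formula gives
$$[G_n](z,w)=1\mp\tfrac i2g''(1)L+o(L).$$
By (3), the argument of this number is $\pm(\alpha+\beta)$. Therefore
$$\alpha+\beta=-\tfrac12\operatorname{Re}g''(1)\,L+o(L).\tag{4}$$

On the other hand, $|z|\le1$ implies
$$\operatorname{Re}u\ge\delta+\tfrac12|1-z|^2\ge\delta+\tfrac12|u|^2-\delta|q_n||u|,$$
and likewise for $v$. Consequently
$$\alpha+\beta\ge\frac{\operatorname{Re}u}{|u|}+\frac{\operatorname{Re}v}{|v|}\ge\frac{\delta L}{|uv|}+\frac L2-2\delta|q_n|=\Bigl(\frac1{2r}+\frac12+o(1)\Bigr)L .$$
Comparing with (4) gives $1+\operatorname{Re}g''(1)+1/r\le0$. This contradicts attachability.

*Proof of (ii).* If (ii) fails, then along a subsequence there are $z_n=1-\delta s_n\in\overline{\mathbb D}$ such that $h_n(z_n)\to x$ and
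$$Z_n=\frac{h_n(z_n)-h_n(1)}{-\delta h_n'(1)}$$
has negative real part. Since $x\notin X_g$, we have $z_n\to1$. Thus $2r/(q_n+s_n)\to2r/q$, and so $s_n\to0$.

Expanding $h_n(1-\delta s)=G_n(1-\delta s)+2r/(q_n+s)$ at $s=0$ gives $Z_n=s_n-(1/q+o(1))s_n^2$. Hence
$$1/Z_n=1/s_n+1/q+o(1).$$
Since $\operatorname{Re}s_n\ge0$ and $\operatorname{Re}(1/q)>0$, the real part is eventually positive. This is a contradiction. ∎

A *guide* for $g$ at $\zeta$ is a set $T=\sigma\cup D$ of the following kind. The *head* $D$ is a closed Jordan domain with smooth boundary, disjoint from $X_g$. The set $\sigma$ is a simple polygonal arc from $g(\zeta)$ to a point of $D$. It meets $X_g$ only at $g(\zeta)$, where it is transversal to $\partial X_g$.

**Lemma 3.** *Let $T=\sigma\cup D$ be a guide for $g\in\mathcal E$ at $\zeta$.*

(a) *Suppose $h_n$ grows $Y$ from $g$ at another point, and $Y\cap T=\varnothing$. For large $n$, moving the first vertex of $\sigma$ to $h_n(\zeta)$ produces a guide for $h_n$ at $\zeta$.*

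(b) *If $\zeta$ is free, there are $h_n$ growing $\sigma$ from $g$ at $\zeta$, and guides $\sigma_n\cup D$ for $h_n$ at $\zeta$, with $\operatorname{diam}\sigma_n\to0$.*

*Proof.* (a) Simplicity and transversality persist for large $n$. Suppose that, along a subsequence, the modified set contains $h_n(z_n)$ with $z_n\ne\zeta$. The condition on graphs forces $z_n\to\zeta$, so $h_n(z_n)$ lies on the first segment. But
$$h_n(z_n)-h_n(\zeta)=(g'(\zeta)+o(1))(z_n-\zeta),\qquad\operatorname{Re}\bigl(\bar\zeta(z_n-\zeta)\bigr)\le0 .$$
This is impossible, because the first segment of $\sigma$ points strictly outwards.

(b) Fix a neighbourhood $\mathcal O$ of $\operatorname{Gr}g\cup(\{\zeta\}\times\sigma)$, a compact $Q\subset\overline{\mathbb D}\setminus\{\zeta\}$, an integer $N$ and $\epsilon>0$. It suffices to find one $h\in\mathcal E$ with $\operatorname{Gr}h\subset\mathcal O$ and $\|h-g\|_{N,Q}<\epsilon$, having a guide at $\zeta$ with head $D$ and arc shorter than $\epsilon$. We may take $\mathcal O$ open.

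Let $w$ be the first point of $\sigma$ in $D$. A *chain* for $h\in\mathcal E$ is a list of closed discs $\Delta_1,\dots,\Delta_m$ of diameter less than $\epsilon$ such that:

1. $\Delta_1$ is attachable to $h$ at $\zeta$, and the other discs miss $X_h$;
2. consecutive discs are externally tangent, and non-consecutive discs are disjoint;
3. $X_h,\Delta_1,\dots,\Delta_{m-1}$ miss $D$, and $w\in\operatorname{int}\Delta_m$;
4. $\operatorname{Gr}h\cup(\{\zeta\}\times\bigcup_k\Delta_k)\subset\mathcal O$ and $\|h-g\|_{N,Q}<\epsilon$.

There is a chain for $g$. Indeed, in a small neighbourhood of $\sigma$ choose a smooth regular simple arc from $g(\zeta)$ to $w$ that otherwise misses $X_g\cup D$. Let it begin and end with segments normal to $\partial X_g$ and $\partial D$, respectively. For small $r$, place centres along this arc at consecutive distances $2r$, starting at $g(\zeta)+r\mathbf n_g(\zeta)$. Stop when the distance to $w$ lies in $(2r,4r]$. Take discs of radius $r$ at these centres, and a last tangent disc centred at $w$. The arc is simple and almost straight at scale $r$, so conditions 1–4 hold for small $r$.

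Now suppose $h$ has a chain with $m\ge2$ discs. Apply Lemma 2 to $h$, $\Delta_1$ and the tangency point $x$ of $\Delta_1$ and $\Delta_2$, obtaining $h_n$. Let $R_n$ be the orientation-preserving rigid motion taking $x$ and the outer normal of $\Delta_1$ there to $h_n(\zeta)$ and $\mathbf n_{h_n}(\zeta)$. By (i), $R_n\to\mathrm{id}$.

For large $n$, the discs $R_n\Delta_2,\dots,R_n\Delta_m$ form a chain for $h_n$. Indeed, by (ii) we have $\kappa_{h_n}(\zeta)\ge0$, and within distance $\rho$ of $x$ the sets $R_n\Delta_2$ and $X_{h_n}$ meet only at $h_n(\zeta)$. All other requirements follow by compactness, since $h_n$ grows $\Delta_1$ and $R_n\to\mathrm{id}$.

After finitely many steps we obtain $h$ with a chain of one disc. Then $[h(\zeta),w]\cup D$ is the required guide. ∎

## 4. Proofs of Theorems 1–3

Let $\mathcal P$ be a nonempty set of free points with no isolated points. A *configuration* $\mathcal C$ consists of:

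* a map $g\in\mathcal E$;
* finitely many pairwise disjoint guides $T_j$ for $g$, at base points $\zeta_j\in\mathcal P$;
* for each $j$, a nonempty totally disconnected compact *target* $E_j$ in the interior of the head of $T_j$.

Put
$$E(\mathcal C)=\bigcup_jE_j,\qquad\operatorname{Gr}\mathcal C=\operatorname{Gr}g\cup\bigcup_j(\{\zeta_j\}\times T_j).$$
The vertical sections of the compact set $\operatorname{Gr}\mathcal C$ are points or guides. Each horizontal section contains at most one point.

**Lemma 4.** *Let $\mathcal O\supset\operatorname{Gr}\mathcal C$ be open, let $Q\subset\overline{\mathbb D}$ be a compact set containing no base point, and let $N\ge0$, $\epsilon>0$. There is a configuration $\mathcal C'$, with map $h$ and with all guides of diameter less than $\epsilon$, such that*
$$E(\mathcal C')=E(\mathcal C),\qquad\operatorname{Gr}\mathcal C'\subset\mathcal O,\qquad\|h-g\|_{N,Q}<\epsilon.$$

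*Proof.* We first split the targets without changing $g$. Choose disjoint open sets $U_j\supset T_j$ and open arcs $I_j\ni\zeta_j$ missing $Q$, with $I_j\times U_j\subset\mathcal O$ and $g(I_j)\subset U_j$. Let $V_j$ be the component of $U_j\setminus X_g$ containing $T_j\setminus\{g(\zeta_j)\}$. Since $\partial X_g$ is smooth, we may shrink $I_j$ so that the outer normals along $g(I_j)$ enter $V_j$.

Cover $E_j$ by the interiors of finitely many disjoint smooth closed Jordan domains $D_{ji}\subset V_j$, each meeting $E_j$ and of diameter less than $\epsilon/2$. To do this, partition $E_j$ into very small relatively clopen sets, take disjoint small smooth neighbourhoods of them, fill the holes of their components, and keep the maximal domains obtained.

Choose distinct points $\zeta_{ji}\in\mathcal P\cap I_j$. One at a time, join $g(\zeta_{ji})$ to $D_{ji}$ through $V_j$ by a simple polygonal arc. Let it start along the normal, stop on first reaching $D_{ji}$, and avoid the other heads and the earlier arcs. This is possible because the heads, together with the arcs already attached to them, are disjoint non-separating compact sets, each meeting $\widehat{\mathbb C}\setminus V_j$ in at most one point. By Janiszewski's theorem, removing them leaves $V_j$ connected.

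With targets $E_j\cap D_{ji}$, we obtain a configuration whose graph lies in $\mathcal O$. Now shorten its guides one at a time by Lemma 3(b), adjusting the other guides each time by Lemma 3(a). At each of these finitely many steps, a sufficiently large $n$ preserves disjointness of the guides, the inclusion in $\mathcal O$, and the strict bounds on the norm and on the diameters already obtained. ∎

### Proof of Theorem 2

By Lemma 1, the free points are dense in an arc or form an uncountable set. In either case they contain a set $\mathcal P$ as above. By (S), there is a configuration $\mathcal C_0$ with one guide, whose head is a large disc and whose target is $E$. Let $\mathcal O_0$ be a bounded open neighbourhood of its graph.

Suppose $\mathcal C_k$, with map $g_k$, and $\mathcal O_k\supset\operatorname{Gr}\mathcal C_k$ are given. Let $Q_k$ be the set of points of $\overline{\mathbb D}$ at distance at least $2^{-k}$ from all base points of $\mathcal C_k$. Apply Lemma 4 with $\mathcal O_k$, $Q_k$, $N=k$ and $\epsilon=2^{-k-1}$ to obtain $\mathcal C_{k+1}$. By compactness there is an open set $\mathcal O_{k+1}$ with
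$$\operatorname{Gr}\mathcal C_{k+1}\subset\mathcal O_{k+1}\subset\overline{\mathcal O}_{k+1}\subset\mathcal O_k$$
such that all vertical and horizontal sections of $\overline{\mathcal O}_{k+1}$ have diameter less than $2^{-k-1}$.

Then $\bigcap_k\overline{\mathcal O}_k$ is the graph of an injective function $f$ on $\overline{\mathbb D}$, and $|f-g_k|<2^{-k}$ for $k\ge1$. Thus $f$ is a Jordan map in $K_\Theta$.

Let $e$ belong to a target $E_j$ of $\mathcal C_k$, $k\ge1$, with base point $\zeta_j$. For every $l\ge k$ we have $e\in E(\mathcal C_l)$, so $\mathcal O_l$ meets $\mathbb T\times\{e\}$. By compactness, $e\in f(\mathbb T)$. Since also $(\zeta_j,e)\in\mathcal O_k$, we conclude that
$$E_j\subset f\bigl(\{\xi\in\mathbb T:|\xi-\zeta_j|<2^{-k}\}\bigr).\tag{5}$$

In particular, $E\subset f(\mathbb T)$, and every base point of $\mathcal C_k$ is within $2^{-k}$ of $f^{-1}(E)$. So each compact subset of $\overline{\mathbb D}\setminus f^{-1}(E)$ lies in $Q_k$ for all large $k$. On such a set, $g_k$ converges with all derivatives. ∎

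### Proof of Theorem 1

**(a)⇒(c).** We may assume $E\neq\varnothing$. By Lemma 1 we can take $\mathcal P$ dense in $\mathbb T$. Repeat the preceding construction with one addition.

After choosing $\mathcal O_k$, $k\ge1$, pick finitely many new points of $\mathcal P$ forming a $2^{-k}$-net in $\mathbb T$. Their images under $g_k$ lie outside the existing guides. Enlarge $\mathcal C_k$ by guides at these points, so small that all guides are disjoint and the graph stays in $\mathcal O_k$. As the target in each new head, take a Cantor set of positive area.

The sets $E(\mathcal C_k)$ increase, so the same argument gives a Jordan map $f\in K_\Theta$ satisfying (5), with $E\subset f(\mathbb T)$. By (5), the image of every arc of $\mathbb T$ contains one of the added Cantor sets.

**(c)⇒(b)** is immediate.

**(b)⇒(a).** We use the duality argument of [4, 9]. A bounded univalent $f$ has finite Dirichlet integral. Hence the functional $u\mapsto\langle u,f\rangle_{H^2}$ is continuous in the Bergman norm $(\sum|\hat u(n)|^2/(n+1))^{1/2}$.

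Since $\mu_1$ vanishes on Carleson sets, the Korenblum–Roberts theorem [7] gives polynomials $p_n$ with $S_{\mu_1}p_n\to1$ in that norm. Thus, for every polynomial $q$,
$$\langle BS_{\mu_0}q,f\rangle=\lim_n\langle\Theta p_nq,f\rangle=0.$$
So $f\in K_{BS_{\mu_0}}$, and therefore $f$ continues analytically across the open set $\mathbb T\setminus\Sigma(\Theta)$. An arc in this set would have image of zero area, so the set is empty. ∎

### Proof of Theorem 3

Assume $E\neq\varnothing$. By Lemma 1 and (S), choose a free point $\zeta$ and $g_0\in\mathcal E$ with $X_{g_0}\cap E=\varnothing$. Let $U$ be the complement of $E$ in a large open disc containing $E\cup X_{g_0}$. Then $U$ is a domain and $E\subset\partial U$. Choose $a_k\in E$ so that every tail of the sequence is dense in $E$. Fix $0<\eta<1$ and put $r_0=1/2$.

Suppose $X_{g_{k-1}}\subset U$. Since $U\setminus X_{g_{k-1}}$ is connected, there is a guide at $\zeta$ contained in $U$ whose head lies in $\{|w-a_k|<2^{-k}\}$. Lemma 3(b) gives $g_k\in\mathcal E$ with
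$$X_{g_k}\subset U,\qquad|g_k(\zeta)-a_k|<2^{-k},\qquad|g_k-g_{k-1}|<\eta2^{-k}\ \text{ on }\{|z|\le r_{k-1}\}.$$
Choose $z_k\in\mathbb D$ with $|g_k(z_k)-a_k|<2^{-k}$, and put $r_k=\max(r_{k-1},|z_k|,1-2^{-k})$.

The maps $g_k$ converge boundedly and locally uniformly in $\mathbb D$, so their limit $f$ lies in $K_\Theta$. For small $\eta$ it is nonconstant. By Hurwitz's theorem, $f$ is univalent and $f(\mathbb D)\subset U$. Finally, $|f(z_k)-a_k|<2^{1-k}$, so $E\subset\partial f(\mathbb D)$. ∎

## 5. Proof of Theorem 4

In part (a), implied constants may depend on $f$, $C$ and $\varepsilon$. They do not depend on the integer $n$ introduced in Step 3.

**Step 1: making room outside the disc.** Let $u=0$ on $C$. On each complementary arc $(e^{ia},e^{ib})$ put
$$u(e^{it})=(t-a)^2(b-t)^2/(b-a)^2.$$
Then $u\in C^{1,1}(\mathbb T)$ and $u\asymp\operatorname{dist}(\cdot,C)^2$. Its Schwarz integral $H$, with $\operatorname{Re}H=u$ on $\mathbb T$, is $C^1$ on $\overline{\mathbb D}$.

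For small $\eta>0$, the map $\chi(z)=ze^{\eta H(z)}$ satisfies $|\chi'-1|<\varepsilon/4$, so it is bi-Lipschitz. The set $C'=\chi(C)$ is Carleson, being the image of $C$ under the circle diffeomorphism $\xi\mapsto\xi e^{i\eta\operatorname{Im}H(\xi)}$. Put $d(z)=\operatorname{dist}(z,C')$. Considering separately the cases $|t-z|\ge d(z)/2$ and $|t-z|<d(z)/2$, we see that
$$z\in\overline{\mathbb D},\quad|t|-1\gtrsim d(t)^2\quad\Longrightarrow\quad|t-z|\gtrsim d(z)^2.\tag{6}$$

The domain $\Omega=\chi(\mathbb D)$ contains $0$, and its boundary points satisfy $|t|-1\asymp d(t)^2$. Thus $\Omega\supset\overline{\mathbb D}\setminus C'$. By (6), for a small $c>0$,
$$\operatorname{dist}(z,\partial\Omega)\ge3c\,d(z)^2\qquad(z\in\overline{\mathbb D}).$$
Put $\psi=\chi^{-1}$ and $F=f\circ\psi\in H^\infty(\Omega)$. In $\mathbb D$ we have
$$|\psi'-1|<\varepsilon/3,\qquad1-|\psi|\gtrsim d^2,\qquad|F'|\lesssim d^{-2}.\tag{7}$$

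**Step 2: a weight vanishing on $C'$.** Split $\mathbb T\setminus C'$ into Whitney arcs $I_j$ with midpoints $\xi_j$ and lengths $\ell_j\le1/2$, so that $d\asymp\ell_j$ on $I_j$. The Carleson condition gives $\sum\ell_j\log(1/\ell_j)<\infty$. Put
$$A_j=\{r\xi:\xi\in I_j,\ c\,d(\xi)^2\le r-1\le2c\,d(\xi)^2\},\qquad A=\bigcup_jA_j\subset\Omega,$$
$$v_k(z)=\frac{1+\ell_k-\bar\xi_kz}{1+2\ell_k-\bar\xi_kz},\qquad m_k=\lceil24\log_2(1/\ell_k)\rceil,\qquad V=\prod_kv_k^{m_k}.$$
Since $\sum m_k\ell_k<\infty$, the product is meromorphic off $C'$. With $s=\bar\xi_kz$,
$$|v_k(z)|^{-2}=1+\frac{3\ell_k^2+2\ell_k\operatorname{Re}(1-s)}{|1+\ell_k-s|^2}.\tag{8}$$
Hence $|v_k|\le1$ on $\overline{\mathbb D}$ and $|v_k|^2\le1/2$ on $I_k$. So $|V|\lesssim d^{12}$ on $\mathbb T\setminus C'$. Applying Smirnov's maximum principle to $V/(z-\xi)^{12}$ for each $\xi\in C'$ gives
$$|V|\lesssim d^{12}\quad\text{in }\mathbb D.\tag{9}$$

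We also need a lower bound on $A$. Take $c$ so small that $|t|-1\le\ell_k/2$ whenever $t\in A$ and $|t-\xi_k|\le2\ell_k$. Then $|t-(1+\ell_k)\xi_k|\gtrsim\ell_k+|t-\xi_k|$ for all $t\in A$. Moreover, $2\operatorname{Re}(1-s)\le|1-s|^2$ when $|s|\ge1$. For $t\in A_j$ and $\xi\in I_j$, formula (8) therefore gives
$$\log^+\frac1{|v_k(t)|}\lesssim\ell_k+\frac{\ell_k^2}{(\ell_k+|t-\xi_k|)^2}\lesssim\ell_k+\frac{\ell_k^2}{(\ell_k+|\xi-\xi_k|)^2}.$$
The second inequality uses $|t-\xi|\lesssim\ell_j\lesssim d(t)\lesssim\ell_k+|t-\xi_k|$. The right side has integral $O(\ell_k)$ over $\xi\in\mathbb T$. Thus the numbers $M_j=\sup_{A_j}\log^+(1/|V|)$ satisfy
$$\sum_j\ell_jM_j\lesssim\sum_km_k\ell_k<\infty.\tag{10}$$

**Step 3: making the weight large on $A$.** On each arc $(1+\ell_j^2)^{-1}I_j$ place $\lceil1/\ell_j\rceil$ equally spaced points, each with multiplicity $N_j=\lceil M_j+\log(1/\ell_j)\rceil$. By (10) these points satisfy the Blaschke condition. Let $B$ be their Blaschke product, continued meromorphically off $C'$.

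If $t\in A_j$, then $1/\bar t$ is within bounded hyperbolic distance of a zero of multiplicity at least $N_j$. Hence $|B(t)|\ge e^{bN_j}$ for a constant $b>0$. For an integer $n\ge2/b$, the function $W=VB^n$ therefore satisfies
$$\ell_j^{-2}|W|^{-1}\le e^{(2-bn)N_j}\lesssim e^{-bn}\quad\text{on }A_j.\tag{11}$$

**Step 4: the correction.** Define $\rho$ on $\mathbb C\setminus C'$ by
$$\rho(r\xi)=\begin{cases}1,&r\le1+c\,d(\xi)^2,\\0,&r\ge1+2c\,d(\xi)^2,\end{cases}$$
and linearly in $r$ in between. It is locally Lipschitz, with support in $\Omega$. Its gradient vanishes almost everywhere off $A$ and is $O(\ell_j^{-2})$ on $A_j$. Set
$$J(z)=\frac1\pi\int_A\frac{F(t)\,\bar\partial\rho(t)}{W(t)(z-t)}\,dm_2(t),\qquad g=\rho F-WJ,$$
where $m_2$ is area measure. By (11), $J$ is continuous and $|J|\lesssim e^{-bn}$ on $\mathbb C$.

Away from $C'$ and the poles of $W$, we have $\bar\partial g=0$ in the sense of distributions. By Weyl's lemma, $g$ is meromorphic in $\mathbb C\setminus C'$ and holomorphic near $\overline{\mathbb D}\setminus C'$.

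Let $B_1$ be the Blaschke product with zeros $\xi_k/(1+2\ell_k)$ of multiplicities $m_k$. The maximum principle, applied factor by factor, gives $|V/B_1|\le1$ for $|z|>1$. Hence both $g/(B^nB_1)$ and $1/(B^nB_1)$ are bounded and holomorphic there. So $g|_{\mathbb D}$ has a pseudocontinuation of bounded type.

**Step 5: univalence.** Let $z\in\mathbb D$. By (6), the set $A$, the poles of $B$, and the zeros and poles of $V$ are all at distance $\gtrsim d(z)^2$ from $z$. Differentiating the products and using Cauchy's estimate for $J$, we get
$$|V'/V|+|B'|\lesssim d^{-4},\qquad|J'|\lesssim e^{-bn}d^{-2}.$$
Together with (9), this gives
$$|g-F|\lesssim e^{-bn}d^{12},\qquad|g'-F'|\lesssim ne^{-bn}d^8\quad\text{in }\mathbb D.$$

By Koebe's estimates and (7),
$$\operatorname{dist}(F(z),\partial f(\mathbb D))\gtrsim(1-|\psi(z)|)^2\gtrsim d(z)^4.$$
So $f^{-1}$ is holomorphic and bounded by $1$ in a disc about $F(z)$ of radius comparable to $d(z)^4$. On the concentric disc of half that radius, its first two derivatives are $O(d^{-4})$ and $O(d^{-8})$. For $n$ large, independently of $z$, this smaller disc contains $g(z)$. Thus $\tau=f^{-1}\circ g$ is holomorphic in $\mathbb D$, and
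$$|\tau-\psi|\lesssim e^{-bn}d^8,\qquad|\tau'-\psi'|\lesssim d^{-4}|g'-F'|+d^{-8}|g-F||F'|\lesssim ne^{-bn}.$$

For large $n$, (7) now gives $|\tau'-1|<\varepsilon$ and $1-|\tau|\gtrsim d^2$. Hence $\tau$ extends to a bi-Lipschitz Jordan map. It sends $C'$ onto $\psi(C')=C$ and the rest of $\overline{\mathbb D}$ into $\mathbb D$. The function $g=f\circ\tau$ is bounded, univalent and has a pseudocontinuation of bounded type. This proves (a).

**Proof of (b).** By MacManus [10, Theorem 1], every uniformly disconnected compact set $E$ lies on a quasicircle. After a small detour around $\infty$ if necessary, this quasicircle is bounded. A Riemann map $f$ onto its interior extends to a quasiconformal, hence quasisymmetric, map of the plane.

Therefore $C=f^{-1}(E)\subset\mathbb T$ is uniformly disconnected, and so porous in $\mathbb T$. Its $t$-neighbourhood in $\mathbb T$ has length $O(t^\alpha)$ for some $\alpha>0$, so $C$ is a Carleson set.

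Apply (a). The curve $\tau(\mathbb T)$ is a bi-Lipschitz image of a circle, so $f(\tau(\mathbb T))$ is a quasicircle. It contains $E$ and bounds a Nevanlinna domain. Off $E$ it is parametrized by $g$ on $\mathbb T\setminus C'$, where $g$ is analytic and $g'\neq0$. ∎

## References

1. Yu. Belov, A. Borichev, K. Fedorovskiy, *Nevanlinna domains with large boundaries*, J. Funct. Anal. 277 (2019); arXiv:1808.07436.
2. A. Baranov, Yu. Belov, A. Borichev, K. Fedorovskiy, *Univalent functions in model spaces: revisited*, arXiv:1705.05930. See also Yu. Belov, K. Fedorovskiy, Russian Math. Surveys 73 (2018), 172–174.
3. J. J. Carmona, P. V. Paramonov, K. Yu. Fedorovskiy, *On uniform approximation by polyanalytic polynomials and the Dirichlet problem for bianalytic functions*, Sb. Math. 193 (2002), 1469–1492.
4. K. Dyakonov, D. Khavinson, *Smooth functions in star-invariant subspaces*, Contemp. Math. 393 (2006).
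5. K. Yu. Fedorovskiy, *On some properties and examples of Nevanlinna domains*, Proc. Steklov Inst. Math. 253 (2006), 186–194.
6. F. W. Gehring, J. Väisälä, *Hausdorff dimension and quasiconformal mappings*, J. London Math. Soc. (2) 6 (1973).
7. B. Korenblum, *Cyclic elements in some spaces of analytic functions*, Bull. Amer. Math. Soc. 5 (1981); J. W. Roberts, *Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$*, Illinois J. Math. 29 (1985).
8. S.-Y. Lee, N. Makarov, *Topology of quadrature domains*, J. Amer. Math. Soc. 29 (2016); arXiv:1307.0487.
9. A. Limani, B. Malman, *On model spaces and density of functions smooth on the boundary*, arXiv:2101.01746.
10. P. MacManus, *Catching sets with quasicircles*, Rev. Mat. Iberoam. 15 (1999), 267–277.
11. M. Ya. Mazalov, *Example of a nonrectifiable Nevanlinna contour*, St. Petersburg Math. J. 27 (2016), 625–630.
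12. M. Ya. Mazalov, *On Nevanlinna domains with fractal boundaries*, St. Petersburg Math. J. 29 (2018), 777–791.
13. B. A. Taylor, D. L. Williams, *Ideals in rings of analytic functions with smooth boundary values*, Canad. J. Math. 22 (1970).
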